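\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\bR}{\mathbf{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\indc}{\mathbf{1}}
\newcommand{\eps}{\epsilon}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\Osc}{\operatorname{osc}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}

\begin{document}

\title[H\"older regularity from one mean value inequality]{H\"older regularity\\ for rough kinetic Fokker-Planck equations\\ from one mean value inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{35K65, 35B65, 35Q84}
\keywords{Hypoellipticity, Fokker-Planck equation, H\"older regularity, De Giorgi method, Mean value inequality}

\begin{abstract}
We give a short, self-contained proof that weak solutions of the kinetic Fokker-Planck equation with measurable diffusion coefficients are H\"older continuous. Besides the energy estimate, the only tool is an elementary $L^2$ inequality comparing a subsolution with an average of its past values. At a small scale, this inequality yields local boundedness through a linear recursion. At scale one, it yields the decay of oscillation. No gain of integrability is needed, and the proof uses no Sobolev inequality, averaging lemma, fundamental solution or compactness argument.
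\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Kinetic Fokker-Planck Equation}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The purpose of this paper is to simplify the proof of the kinetic version of the De Giorgi-Nash theorem. De Giorgi \cite{DeG} and Nash \cite{Nash} showed that solutions of elliptic and parabolic equations in divergence form are H\"older continuous even when the coefficients are only measurable, and Moser \cite{Moser} found another proof soon afterwards. The same conclusion holds for the Fokker-Planck equation of kinetic theory, although the diffusion acts on the velocity alone. We prove it in the form stated by Golse and Vasseur \cite[Theorem 3.1]{GV}, under slightly weaker assumptions.

Write $z=(t,x,v)\in\bR\times\bR^N\times\bR^N$ and $T:=\partial_t+v\cdot\nabla_x$. Let $A=A(z)$ be a measurable field of $N\times N$ matrices, not necessarily symmetric, such that
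\begin{equation}\label{CondA}
\xi\cdot A\xi\ge\tfrac1\Lambda|\xi|^2\quad\hbox{ and }\quad|A\xi|\le\Lambda|\xi|\qquad\hbox{ for all }\xi\in\bR^N,
\end{equation}
where $\Lambda\ge1$. The equation is
\begin{equation}\label{FP}
Tf=\Div_v(A\nabla_vf)+g\,.
\end{equation}
A \emph{weak solution} on an open set is a function $f$ with $f,\nabla_vf\in L^2_{loc}$ which satisfies \eqref{FP} in the sense of distributions. The solutions considered in \cite{GV} are assumed to have these properties, and in addition to be renormalized and continuous in time with values in $L^2$. The last two assumptions are not needed here. For the source term $g$, we fix an exponent
$$
q\in(2N+1,\infty]\,,\qquad\hbox{ so that }\quad\beta:=2-\frac{4N+2}q>0\,.
$$

There are two steps. Section 2 bounds subsolutions from above (Theorem \ref{T-Sup}). Section 3 opens with the main result, Theorem \ref{T-Holder}, and deduces it from that bound. Both steps rest on Lemma \ref{L-Mean}, which says that a subsolution exceeds its average at scale $r$ by at most $O(r)$ in $L^2$.

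Local boundedness is due to Pascucci and Polidoro \cite{PP}, and H\"older continuity was first obtained by Wang and Zhang \cite{WZ}. The papers \cite{GV,IM}, followed by \cite{GIMV}, introduced velocity averaging into the problem. Shorter arguments came later. Guerand and Imbert \cite{GI} derive the decay of oscillation from the $L^\infty$ bound, a logarithmic transform, and a weak Poincar\'e inequality proved by solving auxiliary Kolmogorov equations. Guerand and Mouhot \cite{GM} prove a Poincar\'e inequality by means of trajectories, and from it an intermediate value lemma; see \cite{NZ,ADGLMR,BM} for simplifications. Dietert, Mouhot, Niebel and Zacher \cite{DMNZ} construct critical trajectories, from which they obtain a kinetic Sobolev inequality and a logarithmic estimate, and then follow Moser's scheme. Nash's approach is carried out in \cite{DN}.

To our knowledge, all these proofs depend on an $L^\infty$ bound obtained by a gain of integrability followed by a De Giorgi or Moser iteration, and they need a second estimate, such as a Poincar\'e inequality, for the oscillation. The present proof is simpler in three respects.
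\begin{enumerate}
\item There is no gain of integrability. The $L^\infty$ bound comes from a linear recursion in $L^2$, whose constants are the same at each step.
\item The inequality that drives this recursion also serves as the Poincar\'e inequality, so that hypoellipticity is used in a single lemma.
\item That lemma is proved by differentiating one explicit average with respect to its scale. No trajectory has to be constructed, no singular kernel has to be estimated, and no auxiliary equation has to be solved.
\end{enumerate}
Many of the works above also prove Harnack inequalities, which we do not address.

Several ideas are borrowed. The closest earlier work for Lemma \ref{L-Mean} is the kinetic mollification of \cite{DMNZ} (see also \cite{DNZ}), where a function is compared with its average along trajectories. Our average is a variant of theirs, in which the rotation invariance of the weight takes the place of the logarithmic oscillations of the trajectories. Choosing levels adaptively on sets that shrink to a point, as in Section \ref{S-Ind}, is the method of Kilpel\"ainen and Mal\'y \cite{KM}, who use it together with the Sobolev inequality. The logarithmic argument of Section \ref{S-Log} goes back to Moser \cite{Moser} and Kruzhkov \cite{Kr}, and we follow the kinetic form given to it in \cite{WZ} and especially in \cite{GI}. No result of these papers is used in the proofs.

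%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Local Upper Bound}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $\cO$ be a bounded open set and $0\le h\in L^2(\cO)$. We call $u$ a \emph{subsolution on $\cO$ with source $h$} if $u,\nabla_vu\in L^2(\cO)$ and, for some $A$ satisfying \eqref{CondA},
$$
Tu\le\Div_v(A\nabla_vu)+h\quad\hbox{ in }\mathcal D'(\cO)\,.
$$
If $f$ is a weak solution of \eqref{FP} with $g\in L^2_{loc}$, and $k\in\bR$, then $\pm f-k$ are locally subsolutions with source $|g|$.

\smallskip
\noindent
\textbf{Notation:} the Galilean group law and the dilations are
$$
z\circ z':=(t+t',x+x'+t'v,v+v')\,,\qquad\delta_rz:=(r^2t,r^3x,rv)\,.
$$
Left and right translations preserve Lebesgue measure. We set
$$
Q_r:=(-r^2,0)\times B(0,r^3)\times B(0,r)\,,\qquad Q_r(z):=z\circ Q_r\,,
$$
and note that $Q_r\circ Q_s\subset Q_{r+s}$. We write $[u]_Q:=|Q|^{-1/2}\|u\|_{L^2(Q)}$. Bounds and oscillations are understood up to null sets. The letters $C,c$ denote positive constants depending only on $N,\Lambda,q$.

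\smallskip
By \emph{zooming} we mean replacing $u$ with $u(z_0\circ\delta_r\,\cdot\,)$. This turns a subsolution on $Q_{rR}(z_0)$ with source $h$ into a subsolution on $Q_R$, with the same $\Lambda$ and with source $r^2h(z_0\circ\delta_r\,\cdot\,)$. The $L^q$ norm of the source is multiplied by $r^\beta$.

\begin{Thm}\label{T-Sup}
Let $u$ be a subsolution on $Q_2$ with source $h\in L^q(Q_2)$. Then
$$
u\le C\big(\|u_+\|_{L^2(Q_2)}+\|h\|_{L^q(Q_2)}\big)\quad\hbox{ on }Q_1\,.
$$
\end{Thm}

\subsection{The Energy Inequality}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

This step is standard. We first explain how to regularize a subsolution $u$. Let $\eta_\eps$ be a usual nonnegative mollifier on $\bR^{1+2N}$, and set
$$
u_\eps(z):=\int u(z'\circ z)\,\eta_\eps(z')\,dz'\,.
$$
On any compact subset of $\cO$, the function $u_\eps$ is smooth for small $\eps$, and it converges to $u$ in $L^2$. Left translations commute with $T$ and $\nabla_v$. Hence $\nabla_vu_\eps=(\nabla_vu)_\eps$ and, pointwise,
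\begin{equation}\label{Reg}
Tu_\eps\le\Div_vF_\eps+h_\eps\,,\qquad\hbox{ where }F:=A\nabla_vu\,.
\end{equation}

\begin{Lem}\label{L-Energy}
Let $u$ be a subsolution on $\cO$ with source $h$, with values in a closed interval $J$. Let $\chi\in C^2(J)$ satisfy $\chi,\chi',\chi''\ge0$, with $\chi''$ bounded.

\noindent
(a) If $\chi'$ is bounded, $\chi(u)$ is a subsolution with source $\chi'(u)h$. Moreover, $(u-k)_+$ is a subsolution with source $h$ for each $k\in\bR$.

\noindent
(b) If $\chi''>0$ and $\cO=Q_{10}$, then
\begin{equation}\label{Energy}
\int_{Q_9}\chi''(u)|\nabla_vu|^2\le C\int_{Q_{10}}\Big(\chi(u)+\frac{\chi'(u)^2}{\chi''(u)}+\chi'(u)h\Big)\,.
\end{equation}
\end{Lem}

\begin{proof}
Multiplying \eqref{Reg} by $\chi'(u_\eps)\ge0$ gives
$$
T\chi(u_\eps)+\chi''(u_\eps)F_\eps\cdot\nabla_vu_\eps\le\Div_v(\chi'(u_\eps)F_\eps)+\chi'(u_\eps)h_\eps\,.
$$
Since $\chi''$ is bounded and continuous, we can let $\eps\to0$. By \eqref{CondA},
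\begin{equation}\label{Chain}
T\chi(u)+\tfrac1\Lambda\chi''(u)|\nabla_vu|^2\le\Div_v(\chi'(u)A\nabla_vu)+\chi'(u)h\quad\hbox{ in }\mathcal D'(\cO)\,.
\end{equation}
This proves the first claim in (a). For the second, take convex $\chi_n\in C^2(\bR)$ with $\chi_n=0$ on $(-\infty,k]$ and $\chi_n'=1$ on $[k+\frac1n,\infty)$, and let $n\to\infty$.

For (b), fix $\zeta\in C^\infty_c((-100,1)\times B(0,1000)\times B(0,10))$ with $0\le\zeta\le1$ and $\zeta=1$ on $Q_9$. Test \eqref{Chain} with $\tau(t)\zeta^2$, where $0\le\tau\le1$ is smooth, nonincreasing, and zero near $t=0$. Since $\chi(u)\tau'\le0$, we get
$$
\frac1\Lambda\int\tau\zeta^2\chi''(u)|\nabla_vu|^2\le C\int_{Q_{10}}\tau\big(\chi(u)+\zeta\chi'(u)|\nabla_vu|+\chi'(u)h\big)\,.
$$
Absorb the middle term by Young's inequality, and let $\tau$ increase to $\indc_{t<0}$.
\end{proof}

\subsection{A Mean Value Inequality}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

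Fix a smooth \emph{radial} probability density $\rho(a,b)$ on $\bR^N\times\bR^N$, supported in the unit ball $\mathbf B$ of $\bR^{2N}$, with $\rho(0,0)>0$. Set $\omega(a,b):=(-1,-2a,3a+b)$, so that $\omega(\overline{\mathbf B})\subset Q_4$, and define
$$
P_su(z):=\iint u(z\circ\delta_s\omega(a,b))\,\rho(a,b)\,da\,db\,,\qquad M_ru:=\int_1^2P_{rs}u\,ds\,.
$$
The map $(s,a,b)\mapsto\delta_s\omega(a,b)$ is a diffeomorphism from $\{s>0\}$ onto $\{t<0\}$, with Jacobian $2^{N+1}s^{4N+1}$. Therefore
\begin{equation}\label{Kernel}
M_ru(z)=\int u(z\circ\delta_rz')\,K(z')\,dz'\,,
\end{equation}
where $K$ is a bounded probability density which vanishes outside $Q_8$, and which is continuous and positive near $\delta_{\sqrt2}\,\omega(0,0)=(-2,0,0)$.

\begin{Lem}\label{L-Mean}
Let $u$ be a subsolution on $Q_9$ with source $h$. For $0<r\le1$,
$$
\|(u-M_ru)_+\|_{L^2(Q_1)}\le Cr\big(\|\nabla_vu\|_{L^2(Q_9)}+\|h\|_{L^2(Q_9)}\big)\,.
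$$
\end{Lem}

\begin{proof}
Let first $u$ be any smooth function, and set $U(s,a,b):=u(\gamma)$, where
$$
\gamma:=z\circ\delta_s\omega(a,b)=\big(t-s^2,\;x-s^2v-2s^3a,\;v+s(3a+b)\big)\,.
$$
With all derivatives of $u$ evaluated at $\gamma$, the chain rule gives
\begin{align*}
\partial_sU&=-2s\,Tu+2s^2\,b\cdot\nabla_xu+(3a+b)\cdot\nabla_vu\,,\\
\tfrac1s(b\cdot\nabla_a-a\cdot\nabla_b)U&=\phantom{-2s\,Tu}-2s^2\,b\cdot\nabla_xu+(3b-a)\cdot\nabla_vu\,.
\end{align*}
The vector field $b\cdot\nabla_a-a\cdot\nabla_b$ generates rotations, so the second line has integral zero against $\rho$. Adding the two lines eliminates $\nabla_xu$, and we find
\begin{equation}\label{Identity}
\partial_sP_su(z)=\iint\big(-2s\,Tu+(2a+4b)\cdot\nabla_vu\big)(\gamma)\,\rho\,da\,db\,.
\end{equation}

Now let $u$ be a subsolution, and let $z$ range over a compact set $\cK\subset Q_1$. For $0\le s\le2$ and $(a,b)\in\overline{\mathbf B}$, the point $\gamma$ stays in a compact set $\cK'\subset Q_9$. Apply \eqref{Identity} to $u_\eps$ and use \eqref{Reg}. Since $s(\Div_vF_\eps)(\gamma)=\Div_b(F_\eps(\gamma))$, one integration by parts in $b$ gives
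\begin{align*}
-\partial_sP_su_\eps(z)&\le\iint\Big(-2F_\eps(\gamma)\cdot\nabla_b\rho+\big(2sh_\eps-(2a+4b)\cdot\nabla_vu_\eps\big)(\gamma)\,\rho\Big)\,da\,db\\
&\le C\iint_{\mathbf B}G^\eps(\gamma)\,da\,db\,,\qquad\hbox{ where }G^\eps:=|F_\eps|+|\nabla_vu_\eps|+h_\eps\,.
\end{align*}
As $P_0u_\eps=u_\eps$, and $M_ru_\eps$ is an average of $P_su_\eps$ over $r<s<2r$, it follows that
$$
(u_\eps-M_ru_\eps)_+(z)\le C\int_0^{2r}\iint_{\mathbf B}G^\eps(z\circ\delta_s\omega(a,b))\,da\,db\,ds\,.
$$
Right translations preserve measure, so Minkowski's inequality yields
$$
\|(u_\eps-M_ru_\eps)_+\|_{L^2(\cK)}\le Cr\|G^\eps\|_{L^2(\cK')}\,.
$$
Let $\eps\to0$, recall that $|F|\le\Lambda|\nabla_vu|$, and let $\cK$ exhaust $Q_1$.
\end{proof}

\subsection{The Linear Induction}\label{S-Ind}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

By Lemma \ref{L-Mean} with $r$ small, a nonnegative subsolution lies below the sum of a bounded function and a function that is small in $L^2$. This is all that the induction requires.

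\begin{Lem}\label{L-Step}
There is $D=D(N,\Lambda)\ge1$ with the following property. If $u\ge0$ is a subsolution on $Q_{10}$ with source $h$, and $S\ge[u]_{Q_{10}}+[h]_{Q_{10}}$, then
$$
[(u-DS)_+]_{Q_1}\le\tfrac12S\,.
$$
\end{Lem}

\begin{proof}
Inequality \eqref{Energy} with $\chi(y)=\frac12y^2$ on $J=[0,\infty)$ gives $\|\nabla_vu\|_{L^2(Q_9)}\le CS$. By Lemma \ref{L-Mean}, $[(u-M_ru)_+]_{Q_1}\le CrS$. Fix $r$ so that $Cr\le\frac12$. By \eqref{Kernel}, on $Q_1$,
$$
M_ru\le r^{-4N-2}\|K\|_{L^\infty}\|u\|_{L^1(Q_9)}\le DS
$$
for a suitable $D\ge1$. Hence $(u-DS)_+\le(u-M_ru)_+$ on $Q_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T-Sup}]
Fix $z\in Q_1$, and set $r_j:=10^{-j}$ and $Q^j:=Q_{r_j}(z)\subset Q_2$ for $j\ge0$. Starting from $k_0:=0$, define
$$
E_j:=[(u-k_j)_+]_{Q^j}\,,\qquad H_j:=r_j^2\,[h]_{Q^j}\,,\qquad k_{j+1}:=k_j+D(E_j+H_j)\,.
$$
Zoom from $Q^j$ to $Q_{10}$, and apply Lemma \ref{L-Step} to the subsolution $(u-k_j)_+$ with $S=E_j+H_j$. The result is $E_{j+1}\le\frac12(E_j+H_j)$, whence
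$$
k_{j+1}+2DE_{j+1}\le k_j+2DE_j+2DH_j\,.
$$
By H\"older's inequality, $H_j\le Cr_j^\beta\|h\|_{L^q(Q_2)}$, which is summable. Thus, for every $j$,
$$
\frac1{|Q^j|}\int_{Q^j}u\le k_j+E_j\le2D\Big(E_0+\sum_{i\ge0}H_i\Big)\le C\big(\|u_+\|_{L^2(Q_2)}+\|h\|_{L^q(Q_2)}\big)\,.
$$
The left-hand side equals $|Q_1|^{-1}\int_{Q_1}u(z\circ\delta_{r_j}z')\,dz'$. As a function of $z$, it converges to $u$ in $L^2(Q_1)$, by continuity of translations in $L^2$. The theorem follows.
\end{proof}

\noindent
\textbf{Remark.} Theorem \ref{T-Sup} contains the local bound \cite[Theorem 2.1]{GV}, where $q>12N+6$ is assumed. Indeed, let $f$ solve \eqref{FP} on $Q[\frac32]$, where $Q[R]:=(-R,0)\times B(0,R)^2$. Zooming at the points of $Q[\frac12]$ shows that, for $0<r\le\frac14$,
$$
f\le C\big(r^{-2N-1}\|f_+\|_{L^2(Q[3/2])}+r^\beta\|g\|_{L^q(Q[3/2])}\big)\quad\hbox{ on }Q[\tfrac12]\,.
$$
Given a bound on $\|g\|_{L^q}$, choose $r$ small. Then $f\le\frac12$ on $Q[\frac12]$ as soon as $\|f_+\|_{L^2}$ is small enough.

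%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Local H\"older Estimate}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We can now state the main result. The case $\cO=I\times\Omega$ and $q=\infty$ gives \cite[Theorem 3.1]{GV}.

\begin{Thm}\label{T-Holder}
There exists $\sigma=\sigma(N,\Lambda,q)>0$ with the following property. Let $A$ satisfy \eqref{CondA}, let $\cO\subset\bR^{1+2N}$ be open, and let $f$ be a weak solution of \eqref{FP} on $\cO$ with $g\in L^q_{loc}(\cO)$. Then, after modification on a null set, $f\in C^{0,\sigma}(\cK)$ for every compact $\cK\subset\cO$. If $\cO'$ is open and $\cK\subset\cO'\Subset\cO$, then
$$
\|f\|_{C^{0,\sigma}(\cK)}\le C'\big(\|f\|_{L^2(\cO')}+\|g\|_{L^q(\cO')}\big)\,,
$$
where $C'$ depends only on $N,\Lambda,q,\cK,\cO'$.
\end{Thm}

The proof uses Lemma \ref{L-Mean} once more, this time with $r=1$.

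\subsection{The Logarithmic Argument}\label{S-Log}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Recall that $K$ is continuous and positive near $(-2,0,0)$. Hence there are $\theta\in(0,\frac12)$, $c_0>0$ and a Euclidean ball $\cB\subset Q_9$ centered at that point, all depending only on $N$, such that
\begin{equation}\label{Positive}
K(z^{-1}\circ z')\ge c_0\qquad\hbox{ for all }z\in Q_{2\theta}\hbox{ and }z'\in\cB\,.
\end{equation}

\begin{Lem}\label{L-Log}
There exists $\mu=\mu(N,\Lambda,q)\in(0,\frac12)$ with the following property. Let $0\le u\le1$ be a subsolution on $Q_{10}$ with source $h$, such that
$$
\|h\|_{L^q(Q_{10})}\le\mu\quad\hbox{ and }\quad|\{u\le\tfrac12\}\cap\cB|\ge\tfrac12|\cB|\,.
$$
Then $u\le1-\mu$ on $Q_\theta$.
\end{Lem}

\begin{proof}
The constants $C,c$ below are independent of $\mu$, which is chosen at the end. Set
$$
\chi(y):=\ln\frac{1+\mu}{1+\mu-y}\quad\hbox{ for }0\le y\le1\,,\qquad L:=\chi(1)>1\,,\qquad w:=\chi(u)\,.
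$$
Then $0\le w\le L$, $0<\chi'\le1/\mu$ and $\chi''=(\chi')^2$. By Lemma \ref{L-Energy}, $w$ is a subsolution whose source has $L^q$ norm at most $1$, and
\begin{equation}\label{LogEnergy}
\int_{Q_9}|\nabla_vw|^2\le C\int_{Q_{10}}\Big(w+1+\frac h\mu\Big)\le CL\,.
\end{equation}

On at least half of $\cB$ one has $w\le\chi(\frac12)\le\ln2<1$. By \eqref{Kernel} and \eqref{Positive}, for $z\in Q_{2\theta}$,
$$
L-M_1w(z)=\int_{Q_9}(L-w(z'))\,K(z^{-1}\circ z')\,dz'\ge\tfrac12c_0|\cB|(L-1)=:c(L-1)\,.
$$
In other words, $M_1w\le k:=L-c(L-1)$ on $Q_{2\theta}$. Lemma \ref{L-Mean} and \eqref{LogEnergy} now give
$$
\|(w-k)_+\|_{L^2(Q_{2\theta})}\le\|(w-M_1w)_+\|_{L^2(Q_1)}\le C\sqrt L\,.
$$
Zooming from $Q_{2\theta}$ to $Q_2$ and applying Theorem \ref{T-Sup} to $w-k$, we obtain
$$
w\le L-c(L-1)+C\sqrt L\quad\hbox{ on }Q_\theta\,.
$$
Since $L=\ln(1+1/\mu)\to\infty$ as $\mu\to0$, we can fix $\mu$ so that the right-hand side is at most $L-\ln2=\chi(1-\mu)$. Then $u\le1-\mu$ on $Q_\theta$.
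\end{proof}

\subsection{Decay of Oscillation}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The rest of the proof is classical. Let $f$ be a bounded solution of \eqref{FP} on $Q_{10}$, with $\nabla_vf\in L^2(Q_{10})$ and $g\in L^q(Q_{10})$. We claim that
\begin{equation}\label{Osc}
\Osc_{Q_\theta}f\le(1-\mu)\Osc_{Q_{10}}f+\mu^{-1}\|g\|_{L^q(Q_{10})}\,.
\end{equation}
Let $m_-$ and $m_+$ be the infimum and the supremum of $f$ on $Q_{10}$, and set $\ell:=m_+-m_-+\mu^{-1}\|g\|_{L^q(Q_{10})}$. We may assume $\ell>0$. The functions $(f-m_-)/\ell$ and $(m_+-f)/\ell$ are nonnegative subsolutions with source $|g|/\ell$, whose $L^q$ norm is at most $\mu$. Their sum is at most $1$, so one of them is at most $\frac12$ on at least half of $\cB$. By Lemma \ref{L-Log}, that one takes its values in $[0,1-\mu]$ on $Q_\theta$. Hence $\Osc_{Q_\theta}f\le(1-\mu)\ell$, which proves \eqref{Osc}.

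Next, let $f$ be a solution on $Q_2$ with $f,\nabla_vf\in L^2(Q_2)$ and $g\in L^q(Q_2)$, and set $S:=\|f\|_{L^2(Q_2)}+\|g\|_{L^q(Q_2)}$. Theorem \ref{T-Sup}, applied to $\pm f$, gives $|f|\le CS$ on $Q_1$. Set $\lambda:=\theta/10$ and $o_n:=\Osc_{Q_{\lambda^n}}f$. Zooming from $Q_{\lambda^n}$ to $Q_{10}$ and using \eqref{Osc}, we find
$$
o_{n+1}\le(1-\mu)\,o_n+\mu^{-1}\lambda^{n\beta}S\,.
$$
Choose $0<\alpha<\min(1,\beta)$ with $\lambda^\alpha\ge1-\frac\mu2$. By induction, $o_n\le(o_0+2\mu^{-2}S)\lambda^{n\alpha}$. Therefore
\begin{equation}\label{Decay}
\|f\|_{L^\infty(Q_1)}\le CS\quad\hbox{ and }\quad\Osc_{Q_r}f\le CSr^\alpha\quad\hbox{ for }0<r\le1\,.
\end{equation}

\subsection{From Oscillation to H\"older Continuity}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

It remains to pass from kinetic cylinders to Euclidean balls.

\begin{proof}[Proof of Theorem \ref{T-Holder}]
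Set $S':=\|f\|_{L^2(\cO')}+\|g\|_{L^q(\cO')}$. Choose $R\in(0,1]$ such that $Q_{2R}(z_0)\subset\cO'$ for all $z_0$ in a neighborhood of $\cK$. For such $z_0$ and $0<r\le R$, zooming and \eqref{Decay} give
$$
\|f\|_{L^\infty(Q_r(z_0))}\le C'S'\quad\hbox{ and }\quad\Osc_{Q_r(z_0)}f\le C'S'r^\alpha\,.
$$
Given $z=(t,x,v)$, take $z_0:=z\circ(\frac12r^2,0,0)$. Then
$$
Q_r(z_0)=\big\{z'\,:\,|t'-t|<\tfrac12r^2,\ |x'-x-(t'-t)v|<r^3,\ |v'-v|<r\big\}
$$
contains the Euclidean ball with center $z$ and radius $r^3/(2+|v|)$. Hence, for all $z$ near $\cK$ and all small $\varrho>0$,
$$
\|f\|_{L^\infty(B(z,\varrho))}\le C'S'\quad\hbox{ and }\quad\Osc_{B(z,\varrho)}f\le C'S'\varrho^{\alpha/3}\,.
$$
The averages of $f$ over $B(z,\varrho)$ therefore converge uniformly near $\cK$ as $\varrho\to0$. Their limit is a continuous representative of $f$, and it satisfies the stated estimate with $\sigma:=\alpha/3$.
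\end{proof}

\end{document}
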